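\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}

\title{Crossing tribes as Nielsen classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
I.~Nikonov proved that two crossings of a tangle diagram in a surface lie in one tribe exactly when their component, order and homotopy types agree. We give a short proof of this theorem. Agreement of the three types means that the crossings are Nielsen equivalent as double points of the projection. Such crossings are compared by means of an ambient isotopy, which exists because points have codimension three in the thickened surface and the sphere of directions is simply connected.
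\end{abstract}

\section*{Introduction}

Integer labels on crossings that are respected by Reidemeister moves appeared in V.~Turaev's work on virtual strings~\cite{T}. Axioms for such labels, called indices, were given by Z.~Cheng~\cite{Cheng} and M.~Xu~\cite{Xu}. I.~Nikonov~\cite{Nbm,Nif} replaced the labels by partitions of the crossings of each diagram into tribes. In~\cite[Theorem~1]{Nct} he showed that the tribes of a tangle in a fixed surface are classified by the component, order and homotopy types, and deduced that classical knots carry no nontrivial index.

The proof in~\cite{Nct} rests on a lemma about crossings joined by two homotopic arcs. Following~\cite{Nwp}, one of the arcs is contracted, each crossing change met on the way is traded for a sprout, and the sprouts are then examined one by one. After that, long components, closed components and mixed crossings require three separate geometric arguments. Later Nikonov~\cite{Ntop} recovered the classification within a general theory of probes (embedded arcs attached to the elements of a diagram) and of coinvariants of diagram functors.

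Our aim is a direct proof that treats all crossings at once. A crossing is a pair of tangent vectors of the tangle, one above the other. To move a crossing it suffices to control these two vectors, and an ambient isotopy will push the rest of the tangle out of the way. So no arc has to be contracted, and no crossing changes, sprouts or framings occur. The only outside tools are general position and the Reidemeister theorem.

Several ingredients are borrowed. The relation in Definition~\ref{def:nielsen} is the usual one of Nielsen theory (cf.~\cite{Jiang}); for the use of the fundamental group in studying intersections of curves on surfaces see~\cite{T78,TV}. Lemma~\ref{lem:drag} is an elementary case of isotopy extension with parameters (cf.~\cite{Palais}). Isotopy extension is used in a similar way in~\cite[Section~2.2]{Ntop} to make families of probes vertical; we apply it to a single vector instead of an arc. The statement of Lemma~\ref{lem:short} is essentially that of~\cite[Lemma~1]{Nct}, and auxiliary crossings made by fingers also occur there. Our proof of that lemma substitutes one crossing for another, as in the substitution principle of~\cite{Nind}. That principle was derived with the help of the classification, whereas here the substitution comes first.

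Section~\ref{sect:definitions} recalls tangles, tribes and the three types. In Section~\ref{sect:tribes} we express the types by paths of pairs of points, prove the theorem for short paths, and obtain the general case by subdivision.

\section{Definitions}\label{sect:definitions}

We work in the smooth category. Let $F$ be a compact connected oriented surface, possibly with boundary, and let $p\colon F\times(0,1)\to F$ be the projection. The symbol $\simeq$ denotes homotopy of paths with fixed ends.

A \emph{tangle} is a proper embedding $T\colon M\to F\times(0,1)$, transversal to the boundary, of a compact oriented $1$-manifold $M=M_1\sqcup\dots\sqcup M_n$. Circles are called \emph{closed} components and segments are called \emph{long} ones. Isotopies are fixed on the boundary. We parametrize long components by $[0,1]$ and closed ones by $\R/\Z$, and denote velocity vectors by a dot.

If $T$ is in general position, then $f=p\circ T$ is an immersion whose multiple points are transversal double points, and $T$ defines a \emph{diagram} $D=D_1\cup\dots\cup D_n$. We regard a \emph{crossing} as the ordered pair $v=(v^o,v^u)$ of its preimages in $M$, where $T(v^o)$ lies above $T(v^u)$. Its \emph{sign} is the orientation of the basis $\dot f(v^o),\dot f(v^u)$.

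A \emph{move} is an isotopy of $F$ or a Reidemeister move. Every crossing survives a move, except those removed by a first or second Reidemeister move. Under a third move, the crossing of two strands corresponds to the crossing of the same two strands.

We use the Reidemeister theorem in its smooth form: an isotopy between tangles in general position can be approximated, with the same ends, by one whose projection is a finite sequence of moves (see~\cite{Roseman} or~\cite[Section~2.1]{Ntop}). By the implicit function theorem, a continuous family of transversal double points persists under a close approximation. Being transversal at all times, it takes no part in births or deaths of crossings. This gives the following statement.

\begin{proposition}\label{prop:reidemeister}
Let $T_t$, $t\in[0,1]$, be an isotopy between tangles with diagrams $D$ and $D'$. Let $v_t$ and $u_t$ be transversal double points of $p\circ T_t$ that depend continuously on $t$. Then some sequence of moves from $D$ to $D'$ takes $v_0$ to $v_1$ and $u_0$ to $u_1$, and both crossings survive each of its moves.
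\end{proposition}

\subsection{Tribes}

\begin{definition}[\cite{Nbm,Nif,Nct}]
A \emph{tribal system} assigns to each diagram of a given tangle an equivalence relation on its crossings, so that
\begin{itemize}
\item[(T0)] two equivalent crossings that survive a move remain equivalent;
\item[(T2)] two crossings that can be removed by a second Reidemeister move are equivalent.
\end{itemize}
The finest tribal system is denoted by $\sim$, and its classes are called \emph{tribes}.
\end{definition}

Since moves are invertible, we may test whether $v\sim w$ after any sequence of moves that $v$ and $w$ survive.

\subsection{Types of crossings}

Let $z_i\in D_i$ be the image of $0\in M_i$; we assume that it is not a crossing. Let $\kappa_i\in\pi_1(F,z_i)$ be the class of $D_i$ if this component is closed, and $\kappa_i=1$ if it is long.

\begin{definition}[\cite{Nct}]\label{def:types}
Let $v$ be a crossing with $v^o\in M_i$ and $v^u\in M_j$. Its \emph{component type} is $(i,j)$. If $i=j$ and $M_i$ is long, its \emph{order type} $o(v)$ is $+1$ when $v^o<v^u$ and $-1$ otherwise. Its \emph{homotopy type} $h(v)$ is defined as follows.
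\begin{itemize}
\item[(a)] If $i\ne j$, then $h(v)=\{\kappa_i^k[\gamma_i\gamma_j^{-1}]\kappa_j^l\mid k,l\in\Z\}$, where $\gamma_i$ and $\gamma_j$ run along $D_i$ and $D_j$ from $z_i$ and $z_j$ to $v$.
\item[(b)] If $i=j$ and $M_i$ is long, then $h(v)=[\gamma\lambda\gamma^{-1}]$, where $\gamma$ runs along $D_i$ from $z_i$ to the first passage through $v$, and $\lambda$ continues to the second passage.
\item[(c)] If $i=j$ and $M_i$ is closed, then $h(v)=\{\kappa_i^k[\gamma\lambda\gamma^{-1}]\kappa_i^{-k}\mid k\in\Z\}$, where $\gamma$ runs along $D_i$ from $z_i$ to the undercrossing of $v$, and $\lambda$ is the positively directed arc from the undercrossing to the overcrossing.
\end{itemize}
\end{definition}

\section{Tribes and Nielsen classes of crossings}\label{sect:tribes}

\subsection{Nielsen paths}

Let $C$ be the space of ordered pairs of distinct interior points of $M$. Crossings are points of $C$. A path in $C$ is a pair $(\alpha,\beta)$ of paths in $M$ with $\alpha(t)\ne\beta(t)$ for all $t$.

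\begin{definition}\label{def:nielsen}
A path $(\alpha,\beta)$ in $C$ between two crossings is a \emph{Nielsen path} if $f\alpha\simeq f\beta$ in $F$. Crossings joined by such a path are \emph{Nielsen equivalent}.
\end{definition}

This is an equivalence relation, and it does not depend on the parametrization of $M$.

\begin{proposition}\label{prop:types}
Crossings $v$ and $w$ are Nielsen equivalent if and only if they have the same component type, order type (when it is defined) and homotopy type.
\end{proposition}

\begin{proof}
The component and order types specify the connected component of $C$ that contains a crossing, so we may assume that they agree for $v$ and $w$. In the three cases of Definition~\ref{def:types} this component is covered by a convex plane region:
\begin{itemize}
\item[(a)] a product of two factors, each $(0,1)$ or $\R$, where the deck transformations are independent integer shifts of the factors $\R$;
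\item[(b)] one of the triangles $0<x<y<1$ and $0<y<x<1$, with no nontrivial deck transformations;
\item[(c)] the strip $y<x<y+1$, where the deck transformations shift both coordinates by the same integer.
\end{itemize}
Let $g_i(x)$ be the homotopy class of the path traced on $D_i$ as the parameter goes from $0$ to $x$. For a closed component, $g_i(x+1)=\kappa_ig_i(x)$. For a lift $(x,y)$ of a crossing put $\delta(x,y)=g_i(x)g_j(y)^{-1}$. The values of $\delta$ on the lifts of $v$ form the orbit $h(v)$ in cases (a) and (c). In case (b) the only value is $h(v)^{-o(v)}$.

Paths from $v$ to $w$ in $C$ are the images of paths from a lift $(x,y)$ of $v$ to a lift $(x',y')$ of $w$, and any two lifts can be joined. The image is a Nielsen path exactly when
\[
g_i(x)^{-1}g_i(x')=g_j(y)^{-1}g_j(y'),
\]
that is, when $\delta(x,y)=\delta(x',y')$. Such lifts exist if and only if $h(v)=h(w)$.
\end{proof}

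\begin{proposition}\label{prop:necessity}
Crossings of one tribe are Nielsen equivalent.
\end{proposition}

\begin{proof}
It is enough to check that Nielsen equivalence is a tribal system. The upper and lower sides of the bigon of a second Reidemeister move form a Nielsen path, which gives (T2).

A move is realized by a homotopy $f_s$ during which surviving crossings $v$ and $w$ trace paths $v_s$ and $w_s$ of double points. Prolong a Nielsen path from $v_0$ to $w_0$ along these traces to a path $(\alpha_s,\beta_s)$ from $v_s$ to $w_s$. The loop $f_s\alpha_s\cdot(f_s\beta_s)^{-1}$ depends continuously on $s$, so it stays contractible. This gives (T0).
\end{proof}

\subsection{An auxiliary lemma}

We call the point at which a tangent vector is attached its \emph{foot}.

\begin{lemma}\label{lem:drag}
Let $N$ be a $3$-manifold without boundary, and let $a_1(t),\dots,a_k(t)$, $t\in[0,1]$, be paths in $N$. Let $\eta_t$ and $\zeta_t$ be paths of nonzero tangent vectors with $\eta_0=\zeta_0$ and $\eta_1=\zeta_1$. Suppose that their feet trace homotopic paths, and that at each time $t$ both feet differ from all the points $a_i(t)$. Then there is a compactly supported family of diffeomorphisms $\Phi_t$ of $N$ such that
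\[
\Phi_0=\Phi_1=\id,\qquad d\Phi_t(\eta_t)=\zeta_t,\qquad \Phi_t=\id\ \text{ near each } a_i(t).
\]
\end{lemma}

\begin{proof}
Let $q(s,t)$ be a homotopy with fixed ends from the foot of $\eta_t$ (at $s=0$) to the foot of $\zeta_t$ (at $s=1$). The equation $q(s,t)=a_i(t)$ imposes three conditions on two variables and has no solutions on the boundary of the square. After a small perturbation of $q$ inside the square it has no solutions at all.

Put $\xi(0,t)=\eta_t$ and $\xi(1,t)=\zeta_t$, and let $\xi$ be constant on the sides $t=0$ and $t=1$. The bundle $q^*TN$ is trivial and $\R^3\setminus\{0\}$ is simply connected. Hence $\xi$ extends over the square to a family of nonzero vectors $\xi(s,t)$ with feet $q(s,t)$.

It remains to extend this motion of a vector to an ambient one. In a chart around $q=q(s,t)$ consider the vector field
\[
X_{s,t}(r)=\rho(r-q)\left(\partial_sq+\frac{\langle r-q,\xi\rangle}{\langle\xi,\xi\rangle}\,\partial_s\xi\right),
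\]
where the bump function $\rho$ equals $1$ near $0$ and has so small a support that $X_{s,t}$ vanishes near each $a_i(t)$. This field is zero for $t=0,1$, and it satisfies
\[
X_{s,t}(q)=\partial_sq,\qquad DX_{s,t}(q)\,\xi=\partial_s\xi .
\]
These equations say that the flow of $X_{s,t}$ in the time $s$ carries $\xi(0,t)$ to $\xi(s,t)$. Together they are independent of the chart, and they are preserved by convex combinations. So a partition of unity on the square gives such fields for all $(s,t)$. Let $\Phi_t$ be their flow from $s=0$ to $s=1$.
\end{proof}

\subsection{Crossings joined by a short path}

A path $(\alpha,\beta)$ in $C$ is \emph{short} if $\alpha$ and $\beta$ lie in two disjoint open intervals of $M$.

\begin{lemma}\label{lem:short}
If crossings $v$ and $w$ are joined by a short Nielsen path $(\alpha,\beta)$, then $v\sim w$.
\end{lemma}

\begin{proof}
We may assume that $v\ne w$ and that $\alpha$ and $\beta$ are disjoint embedded arcs. In a small disc around $v$, push $\alpha$ over $\beta$ by a second Reidemeister move (Fig.~\ref{pic:bigons}). We keep the notation $T$, $f$, $D$ for the result. The new crossings $v'$ and $v''$ have opposite signs, and $v\sim v'\sim v''$ by (T2). Let $u$ be the one that has the sign of $w$. We shall carry $u$ to $w$ while $v$ stays in place.

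\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,thick]
\draw (-0.8,0)--(4,0) node[right]{$\beta$};
\draw[white,line width=6pt] (-0.4,-0.4)--(0.4,0.4);
\draw (-0.5,-0.5)--(0.5,0.5) .. controls (1,1) and (2,1) .. (4,1) node[right]{$\alpha$};
\node at (-0.25,0.35) {$v$};
\draw[->] (5.2,0.4)--(6.2,0.4);
\begin{scope}[xshift=7.7cm]
\draw (-0.8,0)--(4,0) node[right]{$\beta$};
\draw[white,line width=6pt] (-0.5,-0.5)--(0,0) .. controls (0.6,0.6) and (0.9,0.6) .. (1.4,0) .. controls (1.9,-0.6) and (2.2,-0.6) .. (2.7,0) .. controls (3.2,0.6) and (3.4,1) .. (4,1);
\draw (-0.5,-0.5)--(0,0) .. controls (0.6,0.6) and (0.9,0.6) .. (1.4,0) .. controls (1.9,-0.6) and (2.2,-0.6) .. (2.7,0) .. controls (3.2,0.6) and (3.4,1) .. (4,1) node[right]{$\alpha$};
\node at (-0.25,0.35) {$v$};
\node at (1.65,0.4) {$v'$};
\node at (3.05,-0.38) {$v''$};
\end{scope}
\end{tikzpicture}
\caption{Crossings of both signs in the tribe of $v$}\label{pic:bigons}
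\end{figure}

Let $x_t$ and $y_t$, $t\in[0,1]$, run over the parts of $\alpha$ and $\beta$ from $u$ to $w$. The omitted initial parts project into the small disc, so $(x_t,y_t)$ is a Nielsen path. For each $t$ the four points $x_t,y_t,v^o,v^u$ are distinct.

Put $\eta_t=\dot T(y_t)$. Choose a path of vectors $\zeta_t$ from $\eta_0$ to $\eta_1$ such that
\begin{itemize}
\item the foot of $\zeta_t$ lies strictly below $T(x_t)$ on the same vertical line;
\item the projection of $\zeta_t$ to $F$ is transversal to $\dot f(x_t)$.
\end{itemize}
The vectors $\eta_0$ and $\eta_1$ satisfy these conditions because $u$ and $w$ are crossings. In between, take any admissible heights for the feet and interpolate linearly in the frame formed by $\dot f(x_t)$, its positive normal in $F$, and the vertical vector. The normal coordinate never vanishes, since $u$ and $w$ have the same sign.

Apply Lemma~\ref{lem:drag} in the interior of $F\times(0,1)$, with
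\[
a_1(t)=T(x_t),\qquad a_2(t)=T(v^o),\qquad a_3(t)=T(v^u).
\]
Its hypotheses hold. The feet of $\eta_t$ and $\zeta_t$ project to the homotopic paths $f(y_t)$ and $f(x_t)$, so they trace homotopic paths. The foot of $\eta_t$ avoids the three points because $T$ is an embedding. The foot of $\zeta_t$ lies below $a_1(t)$, and it avoids $a_2$ and $a_3$ because $f(x_t)\ne f(v^o)$.

We get an isotopy $T_t=\Phi_t\circ T$ from $T$ to itself. The tangle $T_t$ agrees with $T$ near $x_t$, $v^o$ and $v^u$, and $\dot T_t(y_t)=\zeta_t$. Thus $v$ and $(x_t,y_t)$ are transversal double points of $p\circ T_t$ for all $t$. By Proposition~\ref{prop:reidemeister}, a sequence of moves from $D$ to itself takes $v$ to $v$ and $u$ to $w$. Since $v\sim u$, property (T0) gives $v\sim w$. By (T0) again, this also holds in the original diagram.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[{Nikonov~\cite[Theorem~1]{Nct}}]\label{thm:main}
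For crossings $v$ and $w$ of a diagram $D$ of an oriented tangle in the surface $F$, one has $v\sim w$ if and only if $v$ and $w$ have the same component type, the same order type (for self-crossings of a long component) and the same homotopy type.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:types} and~\ref{prop:necessity}, it remains to show that $v\sim w$ whenever $v$ and $w$ are joined by a Nielsen path $(\alpha,\beta)$. Products of disjoint open intervals form an open cover of $C$, so the path is a product of finitely many short paths. We use induction on their number $m$, for all diagrams at once. The case $m=1$ is Lemma~\ref{lem:short}.

Let $m>1$. Denote the first short piece by $(\alpha_1,\beta_1)$, the rest of the path by $(\alpha_2,\beta_2)$, and their junction by $(x,y)$. Shortness is an open condition, so we may shift the junction slightly and assume that neither $f(x)$ nor $f(y)$ is a crossing. Choose a generic path
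\[
\gamma\simeq(f\alpha_1)^{-1}\cdot f\beta_1
\]
from $f(x)$ to $f(y)$. Push a thin finger from the strand at $f(x)$ along $\gamma$, over everything it meets, and finally over the strand at $f(y)$. This is a sequence of second Reidemeister moves that keeps $v$ and $w$. Parametrize the finger by a small interval around $x$ so that one of its last two crossings is $u=(x,y)$.

The new projection $f'$ is obtained from $f$ by a homotopy in which $x$ travels along $\gamma$, while $y,v^o,v^u,w^o,w^u$ do not move. Therefore $f'\beta_1\simeq f\beta_1$, $f'\beta_2\simeq f\beta_2$, and
\[
f'\alpha_1\simeq f\alpha_1\cdot\gamma\simeq f\beta_1,\qquad
f'\alpha_2\simeq\gamma^{-1}\cdot f\alpha_2\simeq(f\beta_1)^{-1}\cdot f\alpha\simeq f\beta_2,
\]
where the last step uses $f\alpha\simeq f\beta$. So in the new diagram $(\alpha_1,\beta_1)$ is a short Nielsen path from $v$ to $u$, and $(\alpha_2,\beta_2)$ is a Nielsen path from $u$ to $w$ made of $m-1$ short pieces. Lemma~\ref{lem:short} and the induction hypothesis give $v\sim u\sim w$ there. Hence $v\sim w$ in $D$ by (T0).
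\end{proof}

For a knot in the disc or the sphere there is one component type, no order type and one homotopy type. We thus recover the following consequence from~\cite{Nct}.

\begin{corollary}
Any two crossings of a classical knot diagram lie in the same tribe.
\end{corollary}

\end{document}
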